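\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\title{On the arrangements between two extended Catalan arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cat}{\operatorname{Cat}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\begin{abstract}
We describe the logarithmic derivations of every arrangement lying between
two consecutive extended Catalan arrangements, for all root systems. In
simply-laced types the description is by the equivariant cohomology of the
adjoint variety. For the classical types we deduce that deleting a set
$\Sigma$ of outermost hyperplanes from the extended Shi arrangement gives a
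module with the graded Betti numbers of the logarithmic forms of $\Sigma$,
shifted by a multiple of the Coxeter number, exactly when $\Sigma$ is
compatible. No freeness is assumed.
\end{abstract}
\maketitle

\section{Introduction}
In 2004, Yoshinaga \cite{Y2} proved the conjecture of Edelman and Reiner on
the freeness of the extended Catalan and Shi arrangements. Explicit Catalan
bases were found for type $A_\ell$ by Suyama and Yoshinaga \cite{SY}, for
type $B_\ell$ by Kawanoue \cite{K}, and in 2026 for type $D_\ell$ by Guo,
Wang and Wang \cite{GWW} and for all types by Suyama \cite{Su}.

The exponents of these arrangements differ from those of a finite
arrangement by multiples of the Coxeter number. Abe and Terao \cite{AT}
extended this to the arrangements between Shi and Catalan which are given by
ideals. In 2024, Abe and Tran \cite{ATr} treated arbitrary sets of positive
roots and characterized the free cases. Beyond the free cases, Yoshinaga
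\cite{Y3} asked whether the shift and the duality of characteristic
polynomials of deformed Weyl arrangements come from the modules themselves.
Abe, Faenzi and Vall\`es \cite{AFV} proposed to compare graded Betti numbers,
and such comparisons were made in types $A_2$, $A_3$ and $B_2$ in
\cite{AFV,AF}.

In this article, we describe the modules of all arrangements between two
consecutive extended Catalan arrangements. We then prove the shifted duality
for Betti numbers in the setting of Abe and Tran, for all classical types and
all ranks.

\bigskip

The base field is $\bC$. Let $\Phi\subset V^*$ be an irreducible reduced root
system of rank $\ell\geq2$, with positive roots $\Phi^+$, Coxeter number $h$
and exponents $1=e_1<e_2\leq\dots\leq e_\ell=h-1$. Put $S=\bC[V]$ and
$R=S[z]$. For $m\in\bZ_{\geq0}$, the coned extended Catalan arrangement
$\cat^m$ consists of the hyperplanes $z=0$ and $\alpha=sz$ with
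$\alpha\in\Phi^+$, $s\in\bZ$, $|s|\leq m$. For an arrangement $\cA$
containing $z=0$, let $D_0(\cA)$ be the module of logarithmic derivations
$\theta$ with $\theta(z)=0$, graded by the degree of the coefficients.

We fix $m$ and set
$$
t=(m+1)z,\qquad H_\alpha=\{\alpha=t\}\quad(\alpha\in\Phi),\qquad
\cA_J=\cat^m\cup\{H_\alpha\mid\alpha\in J\}\quad(J\subset\Phi).
$$
The $\cA_J$ are all the arrangements between $\cat^m$ and $\cat^{m+1}$, and
$\cA_{\Phi^+}$ is the coned extended Shi arrangement. We identify the
coordinate ring of each $H_\alpha$ with $S$, so that $S^\Phi$ is an
$R$-algebra. Let $\cH\subset S^\Phi$ be the subalgebra of all $(g_\alpha)$
with the following property: for each affine line $L\subset V^*$ parallel to
a root, there is $g\in R$ such that $g_\alpha=g|_{H_\alpha}$ for all
$\alpha\in L\cap\Phi$.

If $\Phi$ is simply-laced, this property reads
$g_\alpha\equiv g_{s_\gamma\alpha}\bmod\gamma$ for all roots
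$\alpha,\gamma$. By \cite{GKM}, $\cH$ is then the torus equivariant
cohomology ring $H_T^*(X)$ of the adjoint variety $X$, the projectivized
minimal nilpotent orbit, whose fixed points are the roots.

Let $\zeta\in D_0(\cat^m)$ be the generator of degree $mh+1$, which is unique
up to a scalar. We define
$$
\lambda_\alpha(\theta)=
\frac{\theta(\alpha)|_{H_\alpha}}{\zeta(\alpha)|_{H_\alpha}},
\qquad \lambda=(\lambda_\alpha)_{\alpha\in\Phi}.
$$
Our first main theorem holds for every root system.

\begin{thm}\label{Main1}
The map $\lambda$ is well defined, and the sequence
$$
0\longrightarrow D_0(\cat^{m+1})\longrightarrow D_0(\cat^m)
\overset{\lambda}{\longrightarrow}\cH(-mh-1)\longrightarrow0
$$
is exact. For each $J\subset\Phi$, the module $D_0(\cA_J)$ is the inverse
image of the ideal $\{g\in\cH\mid g_\alpha=0\text{ for all }\alpha\in J\}$.
\end{thm}

A \emph{subsystem} will mean the intersection of $\Phi$ with a linear
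subspace. Let $\Sigma\subset\Phi^+$ and $P=\Phi^+\setminus\Sigma$. Thus
$\cA_P$ is the extended Shi arrangement with the $H_\alpha$,
$\alpha\in\Sigma$, deleted. We call $\Sigma$ \emph{compatible} if, for each
subsystem $\Psi$ of rank two, $\Sigma\cap\Psi$ is empty or contains a simple
root of $\Psi\cap\Phi^+$. This is the rank two form of the compatibility
studied in \cite{ATr}. Let $\Omega^1(\Sigma)$ be the module of logarithmic
$1$-forms of $\{\ker\alpha\mid\alpha\in\Sigma\}$, graded as the dual of the
module of logarithmic derivations. Put
$$
D(\mu)=\{\theta\in\operatorname{Der}S\mid
\theta(\alpha)\in\alpha^{\mu(\alpha)}S\text{ for all }\alpha\in\Phi^+\}
$$
for a multiplicity $\mu$, and let $\mu_P$ be $2m+2$ on $P$ and $2m+1$ on
$\Sigma$. Setting $z=0$ gives the Ziegler restriction
$\rho\colon D_0(\cA_P)\to D(\mu_P)$. Our second main theorem is the
following.

\begin{thm}\label{Main2}
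Let $\Phi$ be of type $A_\ell$, $B_\ell$, $C_\ell$ or $D_\ell$, and let
$m\geq0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma$ is compatible.
\item[(b)] $\rho$ is surjective.
\item[(c)] The $R$-module $D_0(\cA_P)$ and the $S$-module
$\Omega^1(\Sigma)(-(m+1)h)$ have the same graded Betti numbers.
\end{enumerate}
\end{thm}

In particular, for compatible $\Sigma$ the two modules have the same
projective dimension. The case of projective dimension zero is known from
\cite{AT,ATr}. To compare the scopes, recall from \cite{TT} that in type
$A_\ell$ the compatible sets are the suitably labeled cocomparability graphs,
among which only the interval graphs are free. Our proof is constructive: we
lift a system of generators by explicit products. The variable $u$ in them
plays the role of the integration variable of \cite{FWY,K}.

Theorem \ref{Main1} also gives a geometric source of free arrangements. It
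applies, for instance, to every union of Schubert varieties of $X$ for a
fixed Borel subgroup.

\begin{cor}\label{cor}
Let $\Phi$ be simply-laced, and let $Y\subset X$ be a closed $T$-stable
subvariety such that $H^*(X)\to H^*(Y)$ is surjective. Let $J\subset\Phi$ be
the set of fixed points of $Y$. Then $D_0(\cA_J)$ is free, and the degrees
$d_i$ of a basis are given by
$$
\sum_{i=1}^\ell q^{d_i-mh}=\sum_{i=1}^\ell q^{e_i}
-q(1-q)\sum_{n\geq0}\dim H^{2n}(Y)\,q^n.
$$
\end{cor}

These results answer only a part of Yoshinaga's question. We prove
(c)$\Leftrightarrow$(b)$\Rightarrow$(a) for all root systems, but
(a)$\Rightarrow$(b) only for the classical ones. We do not prove the analogue
of Theorem \ref{Main2} for adding hyperplanes to the Shi arrangement, nor the
conjecture of \cite{AFV} on longer intervals.

\section{Preliminaries}
We study the maps $\lambda_\alpha$ for an arbitrary root system, and then an
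ideal attached to $P$ in the classical types. We use the following known
facts.
\begin{enumerate}
\item[(F1)] $D_0(\cat^m)$ is free with a basis of degrees $mh+e_i$
\cite{Y2}. Hence setting $z=0$ maps it onto $D(2m+1)$ \cite{Z}.
\item[(F2)] The Jacobian determinant of $\bar\zeta=\zeta|_{z=0}$, the
generator of $D(2m+1)$ of degree $mh+1$, is a nonzero constant times
$\prod_{\alpha\in\Phi^+}\alpha^{2m}$ \cite{Y1}.
\item[(F3)] $D(\mu_P)\cong\Omega^1(\Sigma)(-(m+1)h)$ for every
$\Sigma\subset\Phi^+$ \cite{AY}.
\item[(F4)] Let $\cA$ be a central arrangement, $H=\ker\alpha_H\notin\cA$,
and let $\theta$ be logarithmic along $\cA$. If exactly $r\geq1$ hyperplanes
of $\cA$ contain a hyperplane $Z$ of $H$, then $\theta(\alpha_H)|_H$ vanishes
along $Z$ to order at least $r-1$. Thus it is divisible by the product of the
corresponding powers of linear forms, which is Terao's polynomial $B$
\cite[\S4.3]{OT}.
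\item[(F5)] Each root lies in exactly $|\Phi^+|-h+1$ subsystems of rank two
\cite{OST}.
\end{enumerate}

\subsection{The maps $\lambda_\alpha$}
For a subsystem $\Psi$ of rank two, put $h_\Psi=|\Psi|/2$.

\begin{lem}\label{rank2}
\textup{(1)} Let $\alpha\neq\beta$ be roots. Then $\alpha-\beta$ is parallel
to a root, unless $\{\alpha,\beta\}$ is a base of a subsystem of rank two. In
the latter case no other root lies on the line through $\alpha$ and $\beta$,
and no hyperplane of $\cat^m$ contains $H_\alpha\cap H_\beta$.

\textup{(2)} Let $\Psi$ have rank two and $\alpha\in\Psi$. In the affine
plane, the lines $\beta=s$ with $\beta\in\Psi\setminus\{\pm\alpha\}$,
$s\in\bZ$, $|s|\leq m$ meet the line $\alpha=m+1$ in exactly
$(m+1)h_\Psi-1$ points.
\end{lem}

\begin{proof}
(1) The first assertion is seen by inspection of $A_1\times A_1$, $A_2$,
$B_2$ and $G_2$. If $\{\alpha,\beta\}$ is a base and $\gamma=p\alpha+q\beta$
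is a root, then $|p+q|\geq1$, and $p+q=1$ only for $\gamma=\alpha,\beta$.
Since $\gamma=(p+q)(m+1)z$ on $H_\alpha\cap H_\beta$, the rest follows.

(2) It suffices to take one root of each length. The case $A_1\times A_1$ is
clear. For $A_2$ with roots $x,y,x+y$ and $\alpha=x$, the points are the
integers $y\in[-2m-1,m]$.

For $B_2$ take the roots $x,y,x\pm y$. If $\alpha=x$, the points are the
integers $|y|\leq2m+1$. If $\alpha=x+y$, they are the $3m+2$ integers
$y\in[-m,2m+1]$ and the $m+1$ values $y=\frac12,\frac32,\dots,m+\frac12$.

For $G_2$ take the roots $x,y,(y\pm x)/2,(y\pm3x)/2$, and read congruences
modulo $2\bZ$. If $\alpha=x$, there are $5m+4$ points with $y\equiv m+1$,
$|y|\leq5m+3$, and $m+1$ points with $y\equiv m$, $|y|\leq m$. If $\alpha=y$,
there are $3m+2$ points with $x\equiv m+1$, $|x|\leq3m+1$, then $m+1$ points
with $x\equiv m$, $|x|\leq m$, and $2m+2$ points with $x\notin\bZ$,
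$3x\equiv m+1$, $|3x|\leq3m+1$.
\end{proof}

\begin{prop}\label{lambda}
Let $\alpha\in\Phi$ and $\theta\in D_0(\cat^m)$, and put
$\bar\theta=\theta|_{z=0}$.

\textup{(1)} Up to a nonzero constant, $\zeta(\alpha)|_{H_\alpha}$ is the
polynomial $B$ of $\cat^m$ and $H_\alpha$. Hence
$\lambda_\alpha(\theta)\in S$.

\textup{(2)} $\alpha^{2m+2}$ divides $\bar\theta(\alpha)$ if and only if
$\lambda_\alpha(\theta)$ vanishes on $H_\alpha\cap\{z=0\}$.
\end{prop}

\begin{proof}
Write $\theta(\alpha)=q_\theta\prod_{|s|\leq m}(\alpha-sz)$. Then
$\alpha^{2m+2}$ divides $\bar\theta(\alpha)$ if and only if $q_\theta$
vanishes on $\{\alpha=z=0\}$. This does not happen for $\theta=\zeta$, since
the determinant in (F2) would then be divisible by $\alpha^{2m+1}$. Therefore
$\zeta(\alpha)|_{H_\alpha}\neq0$, and
$q_\theta=\lambda_\alpha(\theta)q_\zeta$ on $H_\alpha$. Thus (2) follows from
(1), and by (F4) it remains to show that $\deg B=mh+1$.

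The $2m+2$ hyperplanes containing $\{\alpha=z=0\}$ contribute $2m+1$ to
$\deg B$. Every other hyperplane of $\cat^m$ belongs to a unique subsystem
$\Psi\ni\alpha$ of rank two, and hyperplanes belonging to different $\Psi$
have different traces on $H_\alpha$. By Lemma \ref{rank2}(2), the
contribution of $\Psi$ is
$$
(h_\Psi-1)(2m+1)-\{(m+1)h_\Psi-1\}=m(h_\Psi-2).
$$
Since $\sum_\Psi(h_\Psi-1)=|\Phi^+|-1$, (F5) gives
$\sum_\Psi(h_\Psi-2)=h-2$. Hence $\deg B=2m+1+m(h-2)=mh+1$.
\end{proof}

\subsection{An ideal for types $B_\ell$, $C_\ell$ and $D_\ell$}
\label{classical}
In this subsection $\Phi$ is of one of these types, with the standard
coordinates $x_1,\dots,x_\ell$ and the standard positive roots, and $\Sigma$
is compatible. We use the indices $0,\pm1,\dots,\pm\ell$, and put $x_0=0$,
$x_{-a}=-x_a$, $[\ell]=\{1,\dots,\ell\}$ and
$$
y_a=x_a-\frac t2\quad(a\neq0),\qquad
y_0=-\frac t2,\ \ 0,\ \ \frac t2\quad
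\text{in types }B_\ell,\ C_\ell,\ D_\ell\text{ respectively}.
$$
For nonzero $a\neq\pm b$ we denote the root $x_a+x_b$ by $ab$, and in types
$B_\ell$ and $C_\ell$ we denote the root $x_a$ or $2x_a$ by $a0$. In all
cases $H_{ab}=\{y_a+y_b=0\}$. We regard $P$ as a graph on the indices, and
write $a\sim b$ if $ab\in P$. Every edge has a positive endpoint.

Suppose that $k\neq0$, $a\sim k$ and $-k\sim b$. These two roots are not
opposite, so they form a base of a subsystem of type $A_2$ or $B_2$ unless
$a=b\neq0$. Hence compatibility gives
\begin{equation}\label{closed}
a\sim k,\quad -k\sim b\quad\Longrightarrow\quad
\begin{cases}
a=b\ \text{ or }\ a\sim b,\\
k\sim b\ \text{ if }a=0.
\end{cases}
\end{equation}

Let $u$ be a new variable of degree one and $U=u^2$. We define
$$
\fp_{ab}=(y_a+y_b,\ y_a^2-U)\subset R[U].
$$
In types $B_\ell$ and $C_\ell$, let $I$ be the intersection of the $\fp_{ab}$
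with $a\sim b$. In type $D_\ell$, let $I$ be the intersection of these ideals
and of all $\fp_{a0}=\fp_{-a,0}=(x_a,y_0^2-U)$ with $a\neq0$. Let
$I_0\subset S[U]$ be the intersection of the corresponding ideals
$\fp_{ab}|_{t=0}=(x_a+x_b,x_a^2-U)$. Clearly $I|_{t=0}\subset I_0$. Our goal
is to prove equality.

For a set $C$ of indices, define $F_C^+,F_C^-\in R[U]$ by
$$
\prod_{a\in C}(y_a+u)=F_C^++uF_C^-.
$$
Since $(y_a+u)(y_b+u)=(y_ay_b+U)+u(y_a+y_b)$, we have $F^\pm_C\in\fp_{ab}$
for distinct $a,b\in C$. At $t=0$ we have
\begin{equation}\label{absorb}
F^-_{C\sqcup\{k,-k\}}=(U-x_k^2)F^-_C,\qquad F^-_{C\sqcup\{0\}}=F^+_C.
\end{equation}

Let $K\subset\{0\}\cup[\ell]$. We call the indices in $\pm K$ \emph{inner}
and the others \emph{outer}. We say that $k\in[\ell]\setminus K$ is
\emph{absorbed} if both $k$ and $-k$ have inner neighbors. By
\eqref{closed}, all these neighbors then lie in one connected component $C$
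of the graph induced on $\pm K$. Let $\widehat C$ be the union of $C$ and the
pairs $\{k,-k\}$ absorbed into it in this way. For every other $k\notin K$,
including $k=0$ if $0\notin K$, we \emph{mark} one of $\pm k$: the one which
has an inner neighbor if there is such, and $k$ itself otherwise.

\begin{lem}\label{cover}
Every edge of $P$ has a marked endpoint or lies in one $\widehat C$.
Consequently
$$
g_K=\prod_CF^-_{\widehat C}\prod_{a\text{ marked}}(y_a^2-U)
$$
belongs to $\fp_{ab}$ whenever $a\sim b$.
\end{lem}

\begin{proof}
Let $a\sim b$, with neither index marked. Note that an unmarked outer index
is nonzero, and that it is absorbed if it has an inner neighbor. This settles
the case where $a$ or $b$ is inner. Suppose both are outer, and say $a>0$. As
$a$ is not marked, $-a$ has an inner neighbor $c$. Then $b\sim c$ by
\eqref{closed}, so $b$ is absorbed into the component $C$ of $c$. Thus $-b$
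has a neighbor $c'\in C$, and \eqref{closed} gives $a\sim c'$. Hence $a$ is
absorbed into $C$ as well.
\end{proof}

From now on $K\subset[\ell]$. Put
$\Pi_K=\prod_{k\in[\ell]\setminus K}(x_k^2-U)$, and let $\Lambda_K$ be the
space of polynomials in $U$ and the $x_k$, $k\in K$, of degree at most one in
each $x_k$. We call $K$ \emph{good} if there is no $k\in K$ such that both
$k$ and $-k$ have neighbors in $\pm K$. For good $K$, choose a set $K^+$
consisting of one index from each pair $\pm k$, $k\in K$, and containing every
index of $\pm K$ with a neighbor in $\pm K$. The connected components of
$K^+$ are called \emph{blocks}. A block is \emph{looped} if it contains an
index $a$ such that $\fp_{a0}$ or $\fp_{-a,0}$ occurs in the definition of
$I$. We define two elements of $\Lambda_K$ by
$$
\beta_K=\prod_{C\text{ block}}F^-_C\Bigr|_{t=0},\qquad
\beta_K'=\prod_{C\text{ looped}}F^+_C
\prod_{C\text{ not looped}}F^-_C\Bigr|_{t=0}.
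$$
Up to sign they do not depend on the choice of $K^+$.

\begin{lem}\label{lift}
Let $K$ be good. Then $I|_{t=0}$ contains $\Pi_KU\beta_K$, and it contains
$\Pi_Kf_K$ for some $f_K\in\Lambda_K$ with $f_K\equiv\beta'_K\bmod U$.
\end{lem}

\begin{proof}
The index $0$ is marked for $K$. So $g_K\in I$ in all three types, and
$g_K|_{t=0}=\pm\Pi_KU\beta_K$ by \eqref{absorb}.

Consider types $B_\ell$ and $C_\ell$. If $a\in\pm K$ and $0\sim a$, then
$-a$ has no neighbor $b\in\pm K$, for \eqref{closed} would give $a\sim b$,
contradicting goodness. Also $0\not\sim-a$. Hence we may assume that $K^+$
contains all such $a$. The component of $0$ in $\pm K\cup\{0\}$ is then the
union of $\{0\}$ and the looped blocks. By \eqref{absorb} and the congruence
$F_C^+\equiv\prod_{a\in C}y_a\bmod U$, the element $\pm g_{K\cup\{0\}}\in I$
has the required restriction.

Consider type $D_\ell$, where all blocks are looped. We claim that, for
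$k\in K$, at most one of $\pm k$ lies in a set $\widehat C$ with more than
one element. An inner index $a$ in such a set either has an inner neighbor,
or satisfies $a\sim j$ and $a\sim-j$ for an absorbed $j$. The first
alternative cannot hold for both $\pm k$, as $K$ is good. Neither can the
second, since it makes $2x_a$ a sum of positive roots. Finally, suppose
$a\sim\pm j$ and $-a\sim b$ with $b$ inner. Applying \eqref{closed} twice, we
get $j\sim b$ and then $a\sim b$, contradicting goodness. The claim is
proved.

We may therefore choose $K^+$ so that
$$
A=\{0\}\cup K^+\cup\{\pm k\mid k\text{ absorbed}\}
$$
contains every $\widehat C$ with more than one element. Put
$g=F_A^-\prod(y_a^2-U)$, the product being over the marked $a\neq0$. By Lemma
\ref{cover}, $g\in\fp_{ab}$ for $a\sim b$, since $0$ is isolated. For each
$k\in[\ell]$, one of $\pm k$ is marked or lies in $A$, so $g\in\fp_{k0}$.
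Thus $g\in I$, and $g|_{t=0}=\pm\Pi_KF^+_{K^+}|_{t=0}$ has the required form
up to sign.
\end{proof}

\begin{prop}\label{flat}
We have $I|_{t=0}=I_0$.
\end{prop}

\begin{proof}
The elements $1$, $x_k$ and $(x_k^2-U)x_k^n$, $n\geq0$, form a basis of
$\bC[U,x_k]$ over $\bC[U]$. So each $g\in S[U]$ has a unique expansion
\begin{equation}\label{expand}
g=\sum_{K\subset[\ell]}\sum_M\Pi_K\,M\,f_{K,M},\qquad f_{K,M}\in\Lambda_K,
\end{equation}
where $M$ runs over the monomials in the $x_k$ with $k\notin K$. The ideal
$\fp_{ab}|_{t=0}$ is generated by polynomials in $U,x_a,x_b$, and it contains
$x_a^2-U$ and $x_b^2-U$. Hence it contains $g$ if and only if it contains
every $f_{K,M}$ with $a,b\in\pm K\cup\{0\}$. It follows that $g\in I_0$ if
and only if all $\Pi_Kf_{K,M}$ lie in $I_0$.

Let $f\in\Lambda_K$ with $\Pi_Kf\in I_0$. We show $\Pi_Kf\in I|_{t=0}$ by
induction on $|K|$. We identify $\Lambda_K$ with the ring
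$\bC[U,x_k\,(k\in K)]/(x_k^2-U\mid k\in K)$. After extending scalars to
$\bC(u)$, it becomes the ring of functions on the sign vectors $\epsilon$, by
$x_a=\epsilon_au$ with $\epsilon_{-a}=-\epsilon_a$. Let
$\Lambda'\subset\Lambda_K$ be the ideal of elements supported on those
$\epsilon$ which satisfy $\epsilon_a=\epsilon_b$ for all edges $a\sim b$ in
$\pm K$. By the previous paragraph, $f\in\Lambda'$.

If $K$ is not good, there are edges $a\sim k$ and $-k\sim b$ in $\pm K$. They
force $\epsilon_a=-\epsilon_b$, while \eqref{closed} forces
$\epsilon_a=\epsilon_b$. Thus $\Lambda'=0$ and $f=0$.

Let $K$ be good, with $s$ blocks. Then $\Lambda'$ has rank $2^s$ over
$\bC[U]$. It contains the $2^s$ homogeneous products
$\prod_CF_C^\pm|_{t=0}$, with one sign chosen for each block. Modulo $U$, the
factors $F_C^+$ and $F^-_C$ are the elementary symmetric polynomials of
degrees $|C|$ and $|C|-1$ in the $x_a$, $a\in C$. So the reductions of these
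products have no monomial in common. The products are therefore part of a
basis of $\Lambda_K$, and they form a basis of $\Lambda'$. In particular
$\Lambda'\cap U\Lambda_K=U\Lambda'$. Comparing values, we see that
$F_C^+=x_aF_C^-$ in $\Lambda_K$ for $a\in C$. Hence $\Lambda'=(\beta_K)$.

Each looped block contains an index $a$ with $f\in(x_a,U)$. So in the
expansion of $f$ in the above basis, a product having the factor $F_C^-$ for
a looped block $C$ has its coefficient divisible by $U$. Thus
$f\in(U\beta_K,\beta_K')$. The element $f_K$ of Lemma \ref{lift} lies in
$\Lambda'$, since $\Pi_Kf_K\in I_0$, and so $f_K-\beta_K'\in U\Lambda'$. We
conclude that $f\in(U\beta_K,f_K)$ in the ring $\Lambda_K$.

By Lemma \ref{lift}, there is therefore a polynomial $f'$ in $U$ and the
$x_k$, $k\in K$, which represents $f$ in $\Lambda_K$ and satisfies
$\Pi_Kf'\in I|_{t=0}$. The element $\Pi_K(f-f')$ lies in $I_0$, and its
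expansion \eqref{expand} involves only proper subsets of $K$. It lies in
$I|_{t=0}$ by induction.
\end{proof}

\section{Proof of the main theorems}

\noindent I)\quad We prove Theorem \ref{Main1}. By Proposition \ref{lambda},
$\lambda$ is an $R$-linear map to $S^\Phi$. A derivation
$\theta\in D_0(\cat^m)$ is tangent to $H_\alpha$ exactly when
$\lambda_\alpha(\theta)=0$. So we only have to show that the image $N$ of
$\lambda$ equals $\cH$.

\medskip

\noindent{\it Step 1}.\quad We show $N\subset\cH$. Let $L$ be a line parallel
to a root $\gamma$ with $|L\cap\Phi|\geq2$. The $H_\alpha$,
$\alpha\in L\cap\Phi$, meet in a subspace $Z$ of codimension two. Let $r$ be
the number of hyperplanes of $\cat^m$ containing $Z$. We have $r\geq1$,
because $Z\subset\ker\gamma$.

The logarithmic derivations of these $r$ hyperplanes have a basis consisting
of $\ell$ derivations tangent to all hyperplanes through $Z$, and one more
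derivation $\eta$. Let $c(\theta)\in R$ be the coefficient of $\eta$ in
$\theta\in D_0(\cat^m)$. Then
$$
\theta(\alpha)=c(\theta)\,\eta(\alpha-t)\quad\text{on }H_\alpha
\qquad(\alpha\in L\cap\Phi).
$$
On $H_\alpha$, the order of $\eta(\alpha-t)$ along $Z$ is at least $r-1$ by
(F4), and that of $\zeta(\alpha)$ is exactly $r-1$ by Proposition
\ref{lambda}(1). So $c(\zeta)$ does not vanish on $Z$, and the
$\lambda_\alpha(\theta)$ are the restrictions of one function
$c(\theta)/c(\zeta)$, which belongs to the local ring
$S_{(\gamma)}[t]/\prod_{\alpha\in L\cap\Phi}(t-\alpha)$.

Thus the Lagrange polynomial in $t$ taking the values
$\lambda_\alpha(\theta)$ at $t=\alpha\in L\cap\Phi$ has coefficients in
$S_{(\gamma)}$. By Lagrange's formula they also lie in $S[1/\gamma]$. Hence
they lie in $S$, as required.

\medskip

\noindent{\it Step 2}.\quad We show $\cH\subset N$, by the reduction to
codimension one familiar from equivariant cohomology. By (F1) for $m$ and
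$m+1$, the graded $R$-module $N$ has projective dimension at most one, so its
depth is at least $\ell$. It is finite over $S$, hence free over $S$. It is
therefore enough to show $\cH\subset N_\fp$ for each prime $\fp\subset S$ of
height one.

By the Chinese remainder theorem for $S_\fp[t]/\prod_\alpha(t-\alpha)$, the
module $N_\fp$ is the direct sum of its projections to $S_\fp^\Gamma$, where
$\Gamma$ runs over the congruence classes of roots modulo $\fp$. Each
projection contains the image of $S_\fp[t]$, because
$\lambda(\zeta)=(1,\dots,1)$. So it contains the projection of $\cH$ if
$\Gamma$ is a single root or lies on a line parallel to a root.

By Lemma \ref{rank2}(1), the only other possibility is that
$\fp=(\alpha-\beta)$ and $\Gamma=\{\alpha,\beta\}$ is a base, and then no
hyperplane of $\cat^m$ contains $H_\alpha\cap H_\beta$. At the generic point
of this subspace, every derivation annihilating $z$ is logarithmic. As
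$\alpha$ and $\beta$ are independent, $\theta(\alpha)$ and $\theta(\beta)$
can be prescribed there arbitrarily. So the projection is all of
$S_\fp^\Gamma$. Theorem \ref{Main1} is proved.

\medskip

Corollary \ref{cor} follows. Indeed, $Y$ has no odd cohomology, so
$H_T^*(Y)\cong S\otimes H^*(Y)$ as a graded $S$-module. It is a quotient of
$H_T^*(X)=\cH$, and it embeds in $S^J$ by the localization theorem. Thus
$$
D_0(\cat^m)/D_0(\cA_J)\cong H_T^*(Y)(-mh-1),
$$
with cohomological degrees halved. The right hand side has projective
dimension at most one over $R$. Hence $D_0(\cA_J)$ is free, and comparison of
Hilbert series gives its degrees.

\bigskip

\noindent II)\quad We prove (c)$\Leftrightarrow$(b)$\Rightarrow$(a) in
Theorem \ref{Main2}, for any root system.

The kernel of $\rho$ is $zD_0(\cA_P)$, and $z$ is not a zero divisor on
$D_0(\cA_P)$. So the image of $\rho$ has the same graded Betti numbers over
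$S$ as $D_0(\cA_P)$ has over $R$. By (F3), (b) implies (c). Conversely, under
(c) the image has the Hilbert series of $D(\mu_P)$, so (b) holds.

Condition (b) passes from $(\Phi,P)$ to $(\Psi,P\cap\Psi)$ for each
irreducible subsystem $\Psi$. To see this, localize at the prime generated by
$z$ and $\Psi$. Only the hyperplanes belonging to $\Psi$ and $z=0$ remain, and
the cokernel of $\rho$ becomes a faithfully flat extension of the cokernel
for $\Psi$, localized at the origin.

Assume that (b) holds and (a) fails. We may then suppose that $\Phi$ is
irreducible of rank two, that $P$ contains both simple roots, and that
$p=|P|<h$. Put $n=(m+1)h-1$. The arrangement of $\Sigma$ has exponents
$(1,h-p-1)$, so by (c) the module $D_0(\cA_P)$ is free with degrees $n$ and
$mh+1+p$. By Terao's factorization theorem \cite{OT}, the complement of the
affine part of $\cA_P$ has second Betti number $n(mh+1+p)$.

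For $\cat^m$ this number is $n(mh+1)$. Add the lines $H_\alpha$,
$\alpha\in P$, one at a time. Each increases it by the number of points in
which the new line meets the earlier ones. By Lemma \ref{rank2}, each meets
$\cat^m$ in $n$ points, and two of them meet outside $\cat^m$ exactly when
they belong to the two simple roots. The total is $n(mh+1+p)+1$, a
contradiction.

\bigskip

\noindent III)\quad We prove (a)$\Rightarrow$(b). Type $A_{\ell-1}$ is a
subsystem of type $C_\ell$, and a set $P$ with compatible complement in the
former has compatible complement in the latter. By the localization in II),
we may therefore assume that we are in the situation of \S\ref{classical}.

In types $B_\ell$ and $C_\ell$, put $\cO=R[U]$ and define
$\phi\colon\cO\to S^\Phi$ by $\phi(g)_{ab}=g\bmod\fp_{ab}$. In type $D_\ell$,
put $w=y_0^2-U$, $\pi=x_1\cdots x_\ell$ and
$$
\cO=\bigcap_{a\neq0}\fp_{a0}=(w,\pi)=wR[U]\oplus\pi R,\qquad
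\phi(g)_{ab}=(g/w)\bmod\fp_{ab}.
$$
Here $w\equiv x_ax_b\bmod\fp_{ab}$, so that $\phi(\pi)_{ab}=\pi/(x_ax_b)$ is
a polynomial. In all types $I\subset\cO$.

\medskip

\noindent{\it Step 1}.\quad We show $\phi(\cO)\subset\cH$. Let $L$ be a line
parallel to a root and containing at least two roots. There are three
possibilities:
\begin{itemize}
\item $L\cap\Phi=\{\pm\alpha\}$, and $U$ has the same value in $S$ at both
roots;
\item all roots on $L$ have a common index $a$, and $U$ agrees with $y_a^2$
at them;
\item $L\cap\Phi=\{2x_a,x_a+x_b,2x_b\}$ in type $C_\ell$, and $U$ agrees with
$-y_ay_b$ at them.
\end{itemize}
So the tuple $(U\bmod\fp_{ab})$ lies in the algebra $\cH$. In type $D_\ell$,
the tuple $\phi(\pi)$ has equal values at opposite roots, and its values at
$ab$ and $ab'$ with $b'\neq-b$ are congruent modulo $x_b-x_{b'}$. Hence
$\phi(\pi)\in\cH$ too.

\medskip

\noindent{\it Step 2}.\quad We show $\phi(\cO)=\cH$. Let $g\in\cO$ have
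degree at most $2\ell-2$, and suppose $\phi(g)=0$. Fix $a\neq0$. Then
$g\in\fp_{ab}$ for all $b\neq\pm a$, including $b=0$. So $g|_{U=y_a^2}$ is
divisible by the $2\ell-1$ pairwise non-proportional linear forms $y_a+y_b$,
and it vanishes. Thus $g$ is divisible by $U-y_a^2$ for all $a\neq0$, and
$g=0$.

This says that $\phi$ is injective in the degrees which are sent to degree at
most $h-2$. Now $\cO$ is free over $R$ with basis $\{U^s\}_{s\geq0}$, or
$\{wU^s\}_{s\geq0}\cup\{\pi\}$ in type $D_\ell$. The degrees at most $h-2$
among the images of these basis elements are exactly
$e_1-1,\dots,e_\ell-1$. By Theorem \ref{Main1} and (F1), $\cH$ is generated
in degrees at most $h-2$, and it agrees with $\bigoplus_iR(1-e_i)$ in these
degrees. Comparing dimensions, we obtain $\phi(\cO)=\cH$.

\medskip

\noindent{\it Step 3}.\quad Let $\bar\theta\in D(\mu_P)\subset D(2m+1)$. By
(F1) it is the restriction of some $\theta\in D_0(\cat^m)$, and by Step 2 we
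have $\lambda(\theta)=\phi(g)$ with $g\in\cO$. Proposition \ref{lambda}(2)
shows that $g\in\fp_{ab}+(t)$ whenever $a\sim b$. In type $D_\ell$ we also
have $g\in\fp_{a0}$ for all $a\neq0$. Hence $g|_{t=0}\in I_0$, and by
Proposition \ref{flat} we can write
$$
g=g_1+tg_2,\qquad g_1\in I,\quad g_2\in R[U].
$$
Here $g_2\in\cO$, since in type $D_\ell$ the element $t$ is not a zero
divisor modulo $(w,\pi)$. By Step 1 and Theorem \ref{Main1}, there is
$\theta_2\in D_0(\cat^m)$ with $\lambda(\theta_2)=\phi(g_2)$. Then
$\lambda(\theta-t\theta_2)=\phi(g_1)$ vanishes at all roots of $P$.
Therefore $\theta-t\theta_2\in D_0(\cA_P)$, and
$\rho(\theta-t\theta_2)=\bar\theta$. Theorem \ref{Main2} is proved.
\qed

\end{document}
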